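\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gw}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\pstab}{\mathrm{pstab}}
\newcommand{\stab}{\mathrm{stab}}
\newcommand{\hf}{\mathrm{HF}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Short proofs for permutation models of nonarchimedean groups\footnote{2020 AMS subject classification 03E25, 22F05.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the theorems of Young and Zapletal on automorphism groups of countable structures and their permutation models. Their generic construction of a non-discrete pliable group is replaced by a formula, and their bootstrapping property is reduced to amalgamation problems with three new points.
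\end{abstract}

\section{Introduction}

Let $X$ be a countable structure, and let $W[[X]]$ be the permutation model with atoms $X$, group $\aut(X)$, and finite supports. Young and Zapletal \cite{yz} recently proved four theorems relating the structure, the group, and the amount of choice available in the model. This paper reproves all four, using only the definition of the model and the basic properties of Fra{\"\i}ss{\'e} limits. The main simplifications concern Theorems~\ref{theoremB} and~\ref{theoremC} and the example which gives Theorem~\ref{theoremA} its content. For Theorems~\ref{theoremA} and~\ref{theoremD} themselves, we only remove detours from the known arguments.

Section~\ref{pliablesection} deals with \emph{well-ordered choice}, the assertion that choice functions exist for all well-orderable families of nonempty sets.

\begin{definition}
Call a non-archimedean Polish group \emph{pliable} if each of its open subgroups $\Delta$ contains an open neighborhood $U$ of $1$ such that the sets $\delta U\delta^{-1}$ for $\delta\in\Delta$ form a basis at $1$.
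\end{definition}

\begin{theorem}
\label{theoremA}
\textnormal{\cite[Theorem 1.3]{yz}} For a countable structure $X$, well-ordered choice holds in $W[[X]]$ if and only if $\aut(X)$ is pliable.
\end{theorem}

\noindent The proof in \cite{yz} passes through dynamical closures of ideals and the cofinal orbits criterion of \cite[Theorem 3.3]{z:dideals}. We apply the argument behind that criterion directly to the group. The harder task is to find a pliable group which is not discrete. In \cite{yz}, this is done with a generic filter on a poset of finite approximations. We obtain one from an explicit action of a free group.

Section~\ref{clisection} deals with \emph{cli} groups, those whose topology is induced by a complete left-invariant metric.

\begin{definition}
Stage $0$ of the \emph{well-orderability hierarchy} consists of the well-orderable sets. Stage $\ga+1$ consists of the sets $\bigcup\mathcal{A}$, where $\mathcal{A}$ is a well-orderable family of sets from stage $\ga$. A limit stage is the union of the earlier ones.
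\end{definition}

\begin{theorem}
\label{theoremB}
\textnormal{\cite[Theorem 1.6]{yz}} For a countable structure $X$, the well-orderability hierarchy of $W[[X]]$ contains all sets of that model if and only if $\aut(X)$ is cli.
\end{theorem}

\noindent The original proof compares the hierarchy with the rank of Allison and Panagiotopoulos \cite{ap} and then quotes their characterization of cli groups. It thereby gives bounds on the stages, which we do not pursue. Our proof works with one Cauchy sequence in each direction and needs neither that rank nor that characterization. It borrows two ideas: Gao's view of completeness as surjectivity of pointwise limits of automorphisms \cite{gao}, and Malicki's tree of orbits \cite{malicki}.

Sections~\ref{bootstrappingsection} and~\ref{supportsection} deal with the following property.

\begin{definition}
Say that $X$ has \emph{classification of open subgroups} if each open subgroup of $\aut(X)$ lies between $\pstab(a)$ and $\stab(a)$ for some finite $a\subseteq X$.
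\end{definition}

\begin{theorem}
\label{theoremC}
\textnormal{\cite[Theorem 1.8]{yz}} A relational Fra{\"\i}ss{\'e} class with disjoint amalgamation is bootstrapping (Definition~\ref{bootstrappingdefinition}) if and only if its limit has classification of open subgroups.
\end{theorem}

\noindent We read a step between two amalgamations as a double coset relation in $\aut(X)$, after which the theorem is one short cycle of implications. The cycle also shows that bootstrapping has to be tested only on amalgamation problems with three points outside the common part. The connection between classification of open subgroups and generation by pointwise stabilizers is well known; see \cite[Section 3.4]{jj}. The reduction of questions about least supports to two one-point extensions of a finite set appears in \cite[Section 9]{bkl}.

For the last theorem, $\hf(X)$ is the closure of $X$ under taking finite subsets, and $Y$ is a \emph{support set} if each set injects into $Y\times\ga$ for some ordinal $\ga$.

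\begin{theorem}
\label{theoremD}
\textnormal{\cite[Theorem 1.9]{yz}} Classification of open subgroups for $X$ implies that $W[[X]]$ satisfies ``$\hf(X)$ is a support set.''
\end{theorem}

Throughout, $\Gamma=\aut(X)$ carries the topology of pointwise convergence. We argue in the universe $V[[X]]$ with atoms $X$, in which choice holds and on which $\Gamma$ acts by $\in$-automorphisms. We write $\stab(A)=\{\gamma\in\Gamma\colon\gamma\cdot A=A\}$ and $\pstab(A)=\bigcap_{x\in A}\stab(x)$. The model $W[[X]]$ consists of the objects which hereditarily have open stabilizers \cite[Chapter 4]{jech}. It is $\Gamma$-invariant, and a set of its elements belongs to it exactly when that set has an open stabilizer. A set $A\in W[[X]]$ is well-orderable in the model exactly when $\pstab(A)$ is open, because the stabilizer of any well-ordering of $A$ equals $\pstab(A)$.

\section{Pliable groups}
\label{pliablesection}

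Countable choice can be added to Theorem~\ref{theoremA} at no cost. Its equivalence with well-ordered choice in these models is recorded in \cite{yz}, where it is credited to \cite{z:dideals}.

\begin{theorem}
For a countable structure $X$, the following are equivalent:
\begin{enumerate}
\item $\Gamma=\aut(X)$ is pliable;
\item $W[[X]]$ satisfies well-ordered choice;
\item $W[[X]]$ satisfies countable choice.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1), and let $\mathcal{A}$ be a well-orderable family of nonempty sets in $W[[X]]$. Apply pliability to the open subgroup $\Delta=\pstab(\mathcal{A})$ to get $U\subseteq\Delta$. For each $A\in\mathcal{A}$, pick $x\in A$ and $\delta\in\Delta$ with $\delta U\delta^{-1}\subseteq\stab(x)$, and put $f(A)=\delta^{-1}\cdot x$. Then $f(A)\in A$, and $U$ fixes both $A$ and $f(A)$. So the choice function $f$ is fixed by $U$ and belongs to $W[[X]]$. This gives (2), and (2) implies (3) trivially.

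Assume (3), and let $\Delta$ be an open subgroup. Choose finite tuples $t_n$ of elements of $X$ whose stabilizers form a basis at $1$. The sequence of orbits $\langle\Delta\cdot t_n\colon n\in\gw\rangle$ is fixed by $\Delta$, so it lies in $W[[X]]$. By (3), some sequence $s=\langle\delta_n\cdot t_n\colon n\in\gw\rangle$ with all $\delta_n\in\Delta$ lies there too. The open group $U=\Delta\cap\stab(s)$ satisfies $\delta_n^{-1}U\delta_n\subseteq\stab(t_n)$ for all $n$. This gives (1).
\end{proof}

We turn to the example. As in Knight's model \cite{knight}, the aim is that fixing a point should fix everything below it. As in \cite{yz}, the generators act trivially on initial segments, and trivially acting letters are deleted from words. The new device is a second coordinate which records the remaining letters. It makes genericity unnecessary.

Let $F$ be the free group with generators $\sigma_n$ for $n\in\gw$, and let $X=\mathbb{Q}\times F$. Call $q$ the \emph{level} of the point $\langle q,w\rangle$, and write $X_q$ for the set of points of level at most $q$. Each formula
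\[
\sigma_n\cdot\langle q,w\rangle=
\begin{cases}
\langle q,w\rangle&\text{if }q\leq n,\\
\langle 2q-n,\sigma_nw\rangle&\text{if }q>n
\end{cases}
\]
defines a permutation of $X$, so $F$ acts on $X$. The induced action on levels is by increasing bijections of $\mathbb{Q}$; thus $\gamma\cdot X_q=X_{\gamma\cdot q}$. Let $\Gamma$ be the closure of the image of $F$ in the symmetric group of $X$. With a predicate for each orbit of finite tuples, $X$ becomes a structure such that $\aut(X)=\Gamma$. Put $U_q=\pstab(X_q)\subseteq\Gamma$.

\begin{proposition}
\label{keyproposition}
If $x\in X$ has level $q$, then $\stab(x)=U_q$.
\end{proposition}

\begin{proof}
Write $x=\langle q,w\rangle$. We show by induction on word length that for every $\gamma\in F$ there is $\gamma'\in F$ such that
\[
\gamma\text{ and }\gamma'\text{ agree on }X_q,\qquad\text{and}\qquad\gamma\cdot x=\langle\gamma\cdot q,\gamma'w\rangle.
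\]
Let $1'=1$. Suppose that $\gamma'$ is known and $\tau=\sigma_n^{\pm1}$. If $\gamma\cdot q\leq n$, then $\tau$ fixes $\gamma\cdot X_q$ pointwise, and $(\tau\gamma)'=\gamma'$ works. If $\gamma\cdot q>n$, then $(\tau\gamma)'=\tau\gamma'$ works.

Now if $\gamma\in F$ fixes $x$, then $\gamma'w=w$. So $\gamma'=1$, and $\gamma$ fixes every $y\in X_q$. The same holds for elements of $\Gamma$, since each of them agrees with an element of $F$ on $\{x,y\}$. The inclusion $U_q\subseteq\stab(x)$ is trivial.
\end{proof}

\begin{theorem}
The group $\Gamma$ is pliable and not discrete.
\end{theorem}

\begin{proof}
By Proposition~\ref{keyproposition}, the groups $U_n$ for $n\in\gw$ are open, so they form a decreasing basis at $1$. Each $U_n$ contains the nontrivial permutation $\sigma_n$, so $\Gamma$ is not discrete. An open subgroup includes some $U_n$, and with it both $\sigma_n$ and $U_{n+1}$. The conjugates $\sigma_n^kU_{n+1}\sigma_n^{-k}=U_{n+2^k}$ for $k\in\gw$ form a basis at $1$.
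\end{proof}

\noindent The group of \cite[Theorem 2.7]{yz} has two further properties: it is not Roelcke precompact, and it has a narrow basis. The two items below say the same about $\Gamma$.

\begin{proposition}
\begin{enumerate}
\item $\Gamma\neq U_1KU_1$ for every finite $K\subseteq\Gamma$;
\item $\Gamma\neq\bigcup_nK_nU_{n+1}$ for every sequence of finite sets $K_n\subseteq\Gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $x_n=\langle n+1,1\rangle$, so that $\stab(x_n)=U_{n+1}$. For (1), the points $\sigma_0^{-k}\cdot x_0$ for $k\in\gw$ are distinct and fixed by $U_1$. Thus $\Gamma\cdot x_0$ includes infinitely many $U_1$-orbits, while $U_1KU_1\cdot x_0$ includes only finitely many.

For (2), let $\gamma_0=1$ and $\gamma_{n+1}=\gamma_n\sigma_n^{k_n}$, with $k_n\in\gw$ chosen so that $\gamma_{n+1}\cdot x_n\notin K_n\cdot x_n$. For $m\geq n$, $\gamma_m$ agrees with $\gamma_n$ on $X_n$. Also $\gamma_n\cdot X_n\supseteq X_n$, as no generator lowers a level. So the pointwise limit $\gamma$ of the $\gamma_n$ is a permutation, and it belongs to $\Gamma$. For every $n$ we have $\gamma\cdot x_n=\gamma_{n+1}\cdot x_n$, and therefore $\gamma\notin K_nU_{n+1}$.
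\end{proof}

\section{Cli groups}
\label{clisection}

Call a sequence $\langle\gamma_n\colon n\in\gw\rangle$ in $\Gamma$ \emph{Cauchy} if for each open subgroup $\Delta$, $\gamma_n^{-1}\gamma_m\in\Delta$ holds for all large enough $n,m$. Compatible left-invariant metrics on $\Gamma$ exist, and each of them has exactly these Cauchy sequences. Therefore $\Gamma$ is cli if and only if all Cauchy sequences converge, and Theorem~\ref{theoremB} takes the following form.

\begin{theorem}
For a countable structure $X$, the following are equivalent:
\begin{enumerate}
\item every Cauchy sequence in $\Gamma=\aut(X)$ converges;
\item every set of $W[[X]]$ is in the well-orderability hierarchy of that model;
\item the set $X$ is in that hierarchy.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). Call a set in $W[[X]]$ \emph{bad} if it is not in the hierarchy, and suppose that $A$ is bad. Fix a decreasing basis at $1$ of open subgroups $\Delta_n\subseteq\stab(A)$. A $\Delta_n$-invariant set is the union of its $\Delta_n$-orbits, and these form a well-orderable family in $W[[X]]$ since $\Delta_n$ fixes each of them. The hierarchy is closed under well-orderable unions, so a bad $\Delta_n$-invariant set includes a bad $\Delta_n$-orbit. By recursion we get bad orbits
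\[
A\supseteq\Delta_0\cdot a_0\supseteq\Delta_1\cdot a_1\supseteq\cdots.
\]
Pick $\delta_n\in\Delta_n$ with $\delta_n\cdot a_{n+1}=a_n$, and put $\gamma_n=\delta_0\cdots\delta_{n-1}$. Then $\gamma_n\cdot a_n=a_0$, and $\gamma_m\in\gamma_n\Delta_n$ for $m\geq n$. So the sequence is Cauchy, and its limit $\gamma$ lies in every closed coset $\gamma_n\Delta_n$. It follows that the single element $a=\gamma^{-1}\cdot a_0$ lies in every orbit $\Delta_n\cdot a_n$. As soon as $\Delta_n\subseteq\stab(a)$, that orbit is the singleton $\{a\}$, which is not bad. This contradiction gives (2), and (2) implies (3) trivially.

Assume (3), and let $\langle\gamma_n\colon n\in\gw\rangle$ be Cauchy. Each $A\in W[[X]]$ has an open stabilizer, so the sequence $\gamma_n\cdot A$ has an eventual value $j(A)$.

\begin{claim}
$j(A)=j''A$ for every set $A$ in the hierarchy.
\end{claim}

\begin{proof}
If $\mathcal{A}$ is well-orderable in $W[[X]]$, then $\pstab(\mathcal{A})$ is open, so for large $n$, $\gamma_n$ agrees with $j$ on all elements of $\mathcal{A}$ at once. This gives $j(\mathcal{A})=j''\mathcal{A}$, which is the claim for stage $0$. It also gives $j(\bigcup\mathcal{A})=\bigcup_{A\in\mathcal{A}}j(A)$, which carries the claim from each stage to the next. At limit stages there is nothing to prove.
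\end{proof}

\noindent In particular, $j''X=j(X)=X$. So $j\restriction X$ is a surjective pointwise limit of automorphisms. It is therefore an automorphism, and the sequence converges to it. This gives (1).
\end{proof}

\section{Open subgroups}
\label{bootstrappingsection}

In this section, $\mathcal{F}$ is a relational Fra{\"\i}ss{\'e} class with disjoint amalgamation and $X$ is its limit. Finite subsets of $X$ carry the induced structure. The following notions come from \cite{yz}.

\begin{definition}
\label{bootstrappingdefinition}
Suppose that $A,B\in\mathcal{F}$ induce the same structure on $A\cap B$.
\begin{enumerate}
\item A \emph{minimal amalgamation} of $A$ and $B$ is a member of $\mathcal{F}$ with domain $A\cup B$ which has both $A$ and $B$ as induced substructures;
\item two minimal amalgamations are \emph{close} if they become equal after deleting some point $x\in B\setminus A$, and a \emph{walk} is a finite sequence of minimal amalgamations in which consecutive terms are close.
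\end{enumerate}
The class $\mathcal{F}$ is \emph{bootstrapping} if, for all such $A,B$, any two minimal amalgamations are joined by a walk.
\end{definition}

\noindent Disjoint amalgamation enters only through a standard fact:

\begin{itemize}
\item[(*)] if $a,b,c\subseteq X$ are finite and $a\cap b=\emptyset$, then some element of $\pstab(a)$ moves $b$ to a set disjoint from $c$.
\end{itemize}

\noindent Indeed, amalgamate a copy of $a\cup b$ disjointly with $a\cup c$ over $a$, embed the result into $X$ over $a\cup c$, and apply ultrahomogeneity.

Given finite $A,B\subseteq X$, call $\gamma\in\pstab(A\cap B)$ \emph{admissible} if $\gamma\cdot B$ is disjoint from $A\setminus B$. In that case $\mathrm{id}_A\cup(\gamma\restriction B)$ is an injection of $A\cup B$ into $X$. Pulling back the structure of $X$ along it gives a minimal amalgamation $C(\gamma)$ of $A$ and $B$.

\begin{proposition}
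\label{cosetproposition}
Every minimal amalgamation of $A$ and $B$ has the form $C(\gamma)$. For admissible $\gamma$ and $\delta$, the amalgamations $C(\gamma)$ and $C(\delta)$ are close if and only if
\[
\delta\in\pstab(A)\,\gamma\,\pstab(B\setminus\{x\})\quad\text{for some }x\in B\setminus A.
\]
\end{proposition}

\begin{proof}
For the first sentence, embed the amalgamation into $X$ over $A$, and extend the restriction of the embedding to $B$ to an automorphism $\gamma$. For the second, consider the map which fixes $A$ pointwise and sends $\gamma\cdot y$ to $\delta\cdot y$ for $y\in B\setminus\{x\}$. The two amalgamations agree off $x$ exactly when this map is a partial isomorphism. By ultrahomogeneity, this means that $\eps\gamma$ and $\delta$ agree on $B\setminus\{x\}$ for some $\eps\in\pstab(A)$.
\end{proof}

\noindent Theorem~\ref{theoremC} is the equivalence of (1) and (3) below.

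\begin{theorem}
\label{bootstrappingtheorem}
The following are equivalent:
\begin{enumerate}
\item $\mathcal{F}$ is bootstrapping;
\item the walks required in Definition~\ref{bootstrappingdefinition} exist whenever $|A\setminus B|=1$ and $|B\setminus A|=2$;
\item $X$ has classification of open subgroups;
\item for all finite $a\subsetneq b\subseteq X$, the groups $\pstab(b\setminus\{x\})$ for $x\in b\setminus a$ generate $\pstab(a)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Trivially, (1) implies (2). Assume (2), and let $\Delta$ be an open subgroup. Call a finite set $a\subseteq X$ a \emph{base} if $\pstab(a)\subseteq\Delta$. Finite supersets and $\Delta$-translates of bases are bases.

\begin{claim}
If $x\neq y$ and both $c\cup\{x\}$ and $c\cup\{y\}$ are bases, then so is $c$.
\end{claim}

\begin{proof}
We may assume that $x,y\notin c$. Let $\gamma\in\pstab(c)$ and $B=c\cup\{x,y\}$. By (*), some element of $\pstab(c\cup\{y\})\subseteq\Delta$ moves $x$ to a point $z\notin B\cup\gamma\cdot B$. Then $A=c\cup\{z\}$ is a base, being a $\Delta$-translate of $c\cup\{x\}$, and both $1$ and $\gamma$ are admissible for $A,B$. By (2) there is a walk $C(\gamma_0),\dots,C(\gamma_n)$ with $\gamma_0=1$ and $\gamma_n=\gamma$. Since $A$, $B\setminus\{x\}$ and $B\setminus\{y\}$ are all bases, Proposition~\ref{cosetproposition} gives $\gamma_{i+1}\in\Delta\gamma_i\Delta$ for $i<n$. Hence $\gamma\in\Delta$.
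\end{proof}

\noindent Let $a$ be a base of least size. For (3) it suffices to show that $\Delta\subseteq\stab(a)$. Otherwise, there are $\delta\in\Delta$ and $x\in a\setminus\delta\cdot a$. Start with $a\setminus\{x\}$, which is not a base, and add the points of the base $\delta\cdot a$ one at a time. At some step, adding a point $y\neq x$ turns a non-base $c$ into a base. But $c\cup\{x\}\supseteq a$ is a base as well, contradicting the claim.

Assume (3), and let $\Delta\subseteq\pstab(a)$ be the group generated in (4). It is open, so $\pstab(c)\subseteq\Delta\subseteq\stab(c)$ for some finite $c$. A point $z\in c\setminus a$ would lie outside $b\setminus\{x\}$ for some $x\in b\setminus a$. By (*), an element of $\pstab(b\setminus\{x\})\subseteq\Delta$ would then move $z$ out of $c$, which is impossible. So $c\subseteq a$, and $\pstab(a)\subseteq\Delta$. This gives (4).

Assume (4), and let $C,D$ be minimal amalgamations of $A$ and $B$. If $B\subseteq A$ then $C=D$, so suppose that $B\not\subseteq A$. We may take $C$ to be a substructure of $X$, so that $C=C(1)$ and $D=C(\gamma)$ for an admissible $\gamma$. By (4), there are $1=\gamma_0,\dots,\gamma_n=\gamma$ in $\pstab(A\cap B)$ and points $x_i\in B\setminus A$ with $\gamma_{i+1}\in\gamma_i\,\pstab(B\setminus\{x_i\})$. The set $A\setminus B$ is disjoint from $B\cup\gamma\cdot B$, so (*) provides $\eps\in\pstab(B\cup\gamma\cdot B)$ such that $\eps^{-1}\cdot(A\setminus B)$ is disjoint from $\bigcup_i\gamma_i\cdot B$. Then every $\eps\gamma_i$ is admissible, and by Proposition~\ref{cosetproposition} the amalgamations $C(\eps\gamma_i)$ form a walk. It leads from $C$ to $D$, because $\eps$ fixes $B$ and $\gamma\cdot B$ pointwise. This gives (1).
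\end{proof}

\noindent Item (4) restates the remaining equivalent condition of \cite[Theorem 4.13]{yz}. That condition asks that any two embeddings of $b$ into $X$ which agree on $a$ be connected by a sequence of changes at single points of $b\setminus a$. We may take one of the embeddings to be the inclusion map. The embeddings which agree with it on $a$ are the maps $\gamma\restriction b$ for $\gamma\in\pstab(a)$, and $\gamma\restriction b$ agrees with $\delta\restriction b$ off $x$ exactly when $\gamma^{-1}\delta\in\pstab(b\setminus\{x\})$. So $\gamma\restriction b$ is connected to the inclusion exactly when $\gamma$ belongs to the group generated in (4).

\section{Support sets}
\label{supportsection}

Here we follow the idea of \cite{yz}, which in turn refines \cite[Theorem 4.2]{blass}. The enumeration of conjugacy classes of open subgroups used there can be omitted.

\begin{proof}[Proof of Theorem~\ref{theoremD}]
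We first check that every open subgroup $\Delta$ is the stabilizer of an element of $\hf(X)$. Take a finite set $a$ with $\pstab(a)\subseteq\Delta\subseteq\stab(a)$, and a tuple $t$ listing $a$ without repetitions. The orbit $y=\Delta\cdot t$ is finite, so it belongs to $\hf(X)$, and it is fixed by $\Delta$. Conversely, if $\gamma$ fixes $y$, then $\gamma\cdot t=\delta\cdot t$ for some $\delta\in\Delta$, whence $\gamma\in\delta\,\pstab(a)\subseteq\Delta$.

Now let $A\in W[[X]]$ be a set. Enlarging it, we may assume that it is $\Gamma$-invariant. Choose representatives $\langle B_\gb\colon\gb\in\ga\rangle$ of the $\Gamma$-orbits in $A$, and elements $y_\gb\in\hf(X)$ with $\stab(y_\gb)=\stab(B_\gb)$. The equality of stabilizers makes
\[
\gamma\cdot B_\gb\mapsto\langle\gamma\cdot y_\gb,\gb\rangle
\]
a well-defined injection of $A$ into $\hf(X)\times\ga$. It is fixed by $\Gamma$, so it belongs to $W[[X]]$.
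\end{proof}

\begin{thebibliography}{10}

\bibitem{ap}
Shaun Allison and Aristotelis Panagiotopoulos.
The class and dynamics of $\alpha$-balanced Polish groups.
arXiv:2406.06082, 2024.

\bibitem{blass}
Andreas Blass.
Injectivity, projectivity, and the axiom of choice.
\emph{Trans. Amer. Math. Soc.}, 255:31--59, 1979.

\bibitem{bkl}
Miko{\l}aj Boja{\'n}czyk, Bartek Klin, and S{\l}awomir Lasota.
Automata theory in nominal sets.
\emph{Log. Methods Comput. Sci.}, 10(3), 2014. arXiv:1402.0897.

\bibitem{gao}
Su Gao.
On automorphism groups of countable structures.
\emph{J. Symbolic Logic}, 63:891--896, 1998.

\bibitem{jj}
Colin Jahel and Matthieu Joseph.
Stabilizers for ergodic actions and invariant random expansions of non-archimedean Polish groups.
\emph{Int. Math. Res. Not.}, 2025. arXiv:2307.06253.

\bibitem{jech}
Thomas Jech.
\emph{The Axiom of Choice}.
North-Holland, Amsterdam, 1973.

\bibitem{knight}
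Julia F. Knight.
A complete $L_{\omega_1\omega}$-sentence characterizing $\aleph_1$.
\emph{J. Symbolic Logic}, 42:59--62, 1977.

\bibitem{malicki}
Maciej Malicki.
On Polish groups admitting a compatible complete left-invariant metric.
\emph{J. Symbolic Logic}, 76:437--447, 2011.

\bibitem{yz}
Justin Young and Jind{\v r}ich Zapletal.
Nonarchimedean groups and the axiom of choice.
arXiv:2606.23618, 2026.

\bibitem{z:dideals}
Jind{\v r}ich Zapletal.
Dynamical ideals and the axiom of choice.
arXiv:2404.10612, 2024.

\end{thebibliography}

\end{document}
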